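\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Frobenius Certificates: Tight Bounds for Fault-Tolerant Bases of Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Fault-Tolerant Bases of Linear Matroids}
\institute{}
\maketitle

\begin{abstract}
A set of matroid elements is \(k\)-fault tolerant if it still spans after losing up to \(k\)
of its vulnerable elements. For represented matroids of rank \(r\), Kundu, Nandi, and Saurabh
find a cheapest such set with a running-time exponent at least quadratic in \(r\), and ask
whether this can be improved. We determine the optimal exponent in every fixed positive
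characteristic, when \(k\ge4\) and the rank is large compared with \(k\).

We give a deterministic algorithm using \(2^{\Oh(k^2r\log(r+1))}n^{\Oh(1)}\) operations over any
field of fixed positive characteristic, and one using \(2^{\Oh(kr\log(r+1))}n^{\Oh(1)}\) operations
over any fixed finite field. The main tool is a Frobenius identity that turns a polynomial test on
the solution of a linear system into a linear test on a short certificate. Under the Exponential
Time Hypothesis, the first exponent is optimal up to an absolute constant for every fixed \(k\ge4\),
even with unit costs and no safe elements. The second is optimal in the same sense for binary
matroids with safe elements. Finally, the characteristic is essential to the method: over the
complex numbers, every polynomial certificate has dimension \(2^{\Omega(r^2)}\), already for one
failure.
\end{abstract}

\section{Introduction}\label{sec:introduction}

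Redundancy is the standard protection against failure. A network is given more links than a
spanning tree needs, and a storage system keeps more coded symbols than the dimension of its
data. The extra components have a price, so one wants the cheapest selection that still works
after a bounded number of losses.

For vectors, this is a question about codes. The columns of a matrix of full row rank span after
any \(k\) deletions exactly when its rows generate a code of distance at least \(k+1\). Finding a
cheapest such set of columns is therefore the problem of optimally puncturing a linear code. For
the incidence matrix of a graph, it is the minimum-cost \((k+1)\)-edge-connected spanning
subgraph problem.

Bentert, Fomin, Golovach, and Morelle~\cite{bfgm} studied the unweighted problem on general
matroids under the name \textsc{Fault-Tolerant Basis}. They proved it fixed-parameter tractable in
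the rank \(r\) and the failure budget \(k\). Kundu, Nandi, and Saurabh~\cite{kns} extended this to
costs and to safe elements, which never fail. For represented matroids, they obtained the
parameter dependence
\[
  2^{\Oh(kr(r+k)\log(r+1))}\quad\text{in general},\qquad
  2^{\Oh(kr^2+kr\log(k+2))}\quad\text{over fixed finite fields}.
\]
Both exponents are at least quadratic in \(r\), even for one failure. For graphs, the exponent
\(\Oh(kr)\) is known~\cite{amps}. This gap raises three questions, of which the first two form
the main open problem of~\cite{kns}.
\begin{itemize}
  \item \textbf{Faster algorithms.} Can the dependence on the parameters be reduced?
  \item \textbf{Smaller certificates.} Can the polynomial certificates used to compress partial
  solutions be placed in a smaller space?
  \item \textbf{Optimality.} What is the correct exponent?
\end{itemize}
We show that the answers depend on the field.

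\subsection{Our Results and Tools}\label{sec:results}

An instance of \textsc{Weighted Nonuniform Fault-Tolerant Basis} on a linear matroid consists of
an \(r\times n\) matrix of rank \(r\), nonnegative integer costs \(w\) on its column set \(E\), a set
\(V\subseteq E\) of \emph{vulnerable} columns, and an integer \(k\). The other columns are
\emph{safe}. A set \(B\subseteq E\) is \emph{feasible} if \(B\setminus F\) has rank \(r\) whenever
\(F\subseteq B\cap V\) and \(|F|\le k\). We must find a cheapest feasible set or report that there is
none. The \emph{size-budget version} asks whether some feasible set has at most \(\beta\) elements.
We assume \(r,k\ge1\), as the greedy algorithm handles the other cases.

Our first result makes the exponent nearly linear in the rank. The field may be arbitrarily large
or infinite; only its characteristic enters the bound.

\begin{theorem}\label{thm:main}
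Over every field of characteristic \(p>0\), \textup{\textsc{Weighted Nonuniform Fault-Tolerant
Basis}} can be solved deterministically with
\[
  2^{\Oh(k^2r\log(r+1)+kr\log p)}\,n^{\Oh(1)}
\]
field operations.
\end{theorem}

Over small fields, a further factor \(k\) can be saved.

\begin{theorem}\label{thm:finite}
Over \(\F_Q\), \textup{\textsc{Weighted Nonuniform Fault-Tolerant Basis}} can be solved
deterministically with \(2^{\Oh(kr\log(Qr))}n^{\Oh(1)}\) operations.
\end{theorem}

We match both exponents under the Exponential Time Hypothesis (ETH). Write
\(L_{\mathrm{in}}\) for the input length.

\begin{theorem}\label{thm:lower}
Assume ETH. There is an absolute constant \(\varepsilon>0\) such that, for every fixed \(k\ge4\),
the size-budget version cannot be solved
\begin{enumerate}
  \item[\textup{(a)}] in time \(2^{\varepsilon k^2r\log r}L_{\mathrm{in}}^{\Oh(1)}\) over the finite fields of
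  any fixed characteristic, even when all elements are vulnerable;
  \item[\textup{(b)}] in time \(2^{\varepsilon kr\log r}L_{\mathrm{in}}^{\Oh(1)}\) over \(\F_2\).
\end{enumerate}
\end{theorem}

Since \(\varepsilon\) does not depend on \(k\), the factors \(k^2\) and \(k\) are necessary, as is the
factor \(r\log r\). In particular, the single-exponential algorithm for graphs has no analogue for
linear matroids. Part~(a) applies to the original problem of Bentert et al.

\step{Overview of the algorithms.}
We follow~\cite{kns} in scanning the elements and keeping a cost-ordered linear basis of
certificates of partial selections. Their certificates have \(\Theta(r(r+k))\) variables, because a
completion may have to supply \(\Theta(r)\) missing directions.

We work in the dual. Feasibility is witnessed by \(k\) linear dependencies among the selected
columns. After normalization, these dependencies form the solution \(y\) of a system \(Ay+v=0\)
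with only \(kr\) unknowns. Feasibility then becomes a condition \(f(y)\ne0\) for one polynomial
\(f\). The obstacle is that \(y=-A^{-1}v\) depends on all selected columns in a highly nonlinear
way. In characteristic \(p\), for a power \(q\) of \(p\) somewhat larger than \(\deg f\), the value
\(\det(A)^{q-1}f(-A^{-1}v)\) is a single coefficient of
\[
  f(y)\prod_i(Ay+v)_i^{\,q-1}.
\]
Each selected column enters the forms \((Ay+v)_i\) additively. Hence \(kr\) further variables
suffice to stand for the entire completion.

\step{Overview of the lower bounds.}
In the dual, feasibility says that certain vectors are \(k\)-wise independent. We make these
vectors depend linearly on the selected elements. We also include a fixed pool of vectors such that
almost every vector is spanned by \(k-1\) of them. Independence then forces a vector into a tiny
exceptional set, and so enforces linear \emph{equations}. With Reed--Solomon codes, a constant
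number of rows checks \(\Theta(k^2\log r)\) bits. With binary BCH codes, it checks
\(\Theta(k\log r)\) bits.

\subsection{Characteristic Zero}\label{sec:intro-zero}

Theorem~\ref{thm:main} transfers to integer matrices with entries of moderate length.

\begin{corollary}\label{cor:integer}
For integer matrices with \(\ell\)-bit entries, the problem over \(\mathbb Q\) can be solved in time
\(2^{\Oh(k^2r\log(r+1)+kr\log\ell)}L_{\mathrm{in}}^{\Oh(1)}\). If \(\ell\le(r\log n)^{\Oh(1)}\), this is
\(2^{\Oh(k^2r\log(r+1))}L_{\mathrm{in}}^{\Oh(1)}\).
\end{corollary}

Kundu et al.\ pose their question over arbitrary fields. We do not obtain a faster algorithm for
unrestricted entries in characteristic zero or in very large characteristic. We do show that, in
characteristic zero, no choice of polynomial certificates can remove the quadratic exponent.

\begin{theorem}\label{thm:barrier}
Let \(r=8h\). Write a complex \(r\times(r+1)\) matrix as \([P\mid Z]\), where \(P\) has \(3h\)
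columns. Let \(\Phi(P)\in\mathbb C^H\) be a vector with entries polynomial in \(P\), and let \(L_Z\)
be a linear map on \(\mathbb C^H\) with entries polynomial in \(Z\). Suppose that
\(L_Z(\Phi(P))\ne0\) exactly when the columns of \([P\mid Z]\) span \(\mathbb C^r\) after every single
deletion. Then \(H\ge2^{r^2/64}\).
\end{theorem}

The certificates of~\cite{kns} for independent partial selections have this form. So do ours,
which have dimension \((pr)^{\Oh(r)}\) for the same task in characteristic \(p\).

\subsection{Related Work}\label{sec:related}

Compression by a cost-ordered linear basis is the representative-family method~\cite{flps}, which
goes back to Lov\'asz~\cite{lovasz}. Its use for completions that must survive all failures at once
is due to Kundu et al.~\cite{kns}.

The case \(f=1\) of our coefficient identity is Glynn's determinant formula~\cite{glynn}; see
Lenstra~\cite{lenstra} for an exposition. The general case is an elementary instance of the
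coordinate invariance of the Cartier operator. Our contribution is its use for compression. We
normalize the dependencies with the device of Gabizon and Raz~\cite{gr}, which also appears in
deterministic matroid truncation~\cite{lmps}.

The pools in our reductions are related to locally dense codes~\cite{dms}, whose BCH versions
have been used for parameterized hardness of minimum distance~\cite{bcgr}. Cheng and
Murray~\cite{cm} studied deep holes of Reed--Solomon codes through zeros of a symmetric
polynomial. We use that translation for a sparse random set of evaluation points. One step of
Theorem~\ref{thm:barrier} degenerates a polynomial to a product of principal minors, an idea used
by Andrews and Forbes~\cite{af} for determinantal ideals.

\smallskip\noindent\textit{Organization.}
Section~\ref{sec:preliminaries} collects the basic facts. Section~\ref{sec:algorithms} proves
Theorems~\ref{thm:main} and~\ref{thm:finite}, and Section~\ref{sec:lower} proves
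Theorem~\ref{thm:lower}. Section~\ref{sec:zero} treats characteristic zero.

\section{Preliminaries}\label{sec:preliminaries}

The input field is \(\F\), and \(a_e=(a_{e,1},\dots,a_{e,r})\) is the column of \(e\in E\). We write
\([s]=\{1,\dots,s\}\) and take logarithms to base two. An indexed family of vectors is
\emph{\(k\)-wise independent} if each subfamily with at most \(k\) members is linearly independent.
Operation counts include additions and comparisons of costs. Over finite fields, each operation
takes polynomial time.

\step{Small solutions.}
Put \(b=(k+1)r\). By \cite[Lemma~1]{kns}, which extends a bound from~\cite{bfgm}, every feasible
instance has an optimal solution with at most \(b\) elements. The number of subsets of size at most
\(k\) of such a solution is at most
\begin{equation}\label{eq:failures}
  \sum_{j=0}^k\binom bj\le(\mathrm eb/k)^k\le(6r)^k .
\end{equation}

\step{Labellings and duality.}
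Let \(B\subseteq E\) span. A \emph{labelling} of \(B\) is a family \((y_e)_{e\in B}\) in an
\(\F\)-vector space such that \(\sum_{e\in B}a_{e,i}y_e=0\) for every \(i\in[r]\). It is \emph{full}
if the labels span a space of dimension \(|B|-r\). We use the usual parity-check criterion in the
following form.

\begin{proposition}\label{prop:labels}
Consider a labelling of a spanning set \(B\), and let \(F\subseteq B\). If the labels of \(F\) are
independent, then \(B\setminus F\) spans. For a full labelling, the converse also holds.
\end{proposition}

\begin{proof}
The set \(B\setminus F\) fails to span exactly when the row space of the submatrix on \(B\) contains
a nonzero vector supported in \(F\). Every vector of this row space is a dependency among the
labels. For a full labelling, the dependencies form a space of dimension \(r\), which therefore
equals the row space.
\qed
\end{proof}

\step{The complexity assumption.}
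Call a CNF formula \emph{sparse} if each clause has at most three literals and each variable
occurs in one, two, or three clauses. We use the following standard consequence of ETH and the
sparsification lemma~\cite{ipz}. For some \(\varepsilon_0>0\), satisfiability of sparse formulas with
\(N\) clauses cannot be decided in time \(\Oh(2^{\varepsilon_0N})\).

\section{Algorithms in positive characteristic}\label{sec:algorithms}

We try every solution size \(s\) with \(r\le s\le b\) and keep the cheapest result. Fix \(s\). We
first isolate the property of a certificate that the dynamic program needs. We then construct two
certificates with this property.

\subsection{From certificates to algorithms}\label{sec:dp}

An \emph{arrangement} is an injective map \(\pi:X\to E\) on a set \(X\subseteq[s]\) of
\emph{slots}. Its cost is the cost of its image, and its \emph{type} is \((X,\pi^{-1}(V))\). It is
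\emph{complete} if \(X=[s]\). A complete arrangement is \emph{valid} if its image is feasible and
\(\pi(1),\dots,\pi(r)\) form a basis. Every feasible set of size \(s\) is the image of a valid
arrangement.

\begin{definition}\label{def:certificate}
Let \(\mathcal A\) be a set of valid arrangements. A \emph{certificate of dimension \(H\)} for
\(\mathcal A\) assigns a vector \(\Phi(\pi)\in\F^H\) to each arrangement, subject to the following
condition. For each type \((X,U)\) and each arrangement \(\zeta\) on \([s]\setminus X\), there is an
\(\F\)-linear map \(L\) on \(\F^H\) such that
\[
  L(\Phi(\pi))\ne0\quad\Longleftrightarrow\quad\pi\cup\zeta\in\mathcal A
\]
for all \(\pi\) of type \((X,U)\) whose image is disjoint from that of \(\zeta\).
\end{definition}

The next lemma is the dynamic program of~\cite{kns}, adapted to slots. The maps \(L\) occur only
in its analysis.

\begin{lemma}\label{lem:dp}
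Suppose that \(\mathcal A\) has a certificate of dimension \(H\) whose values can be computed with
\((2^sH)^{\Oh(1)}\) operations. There is an algorithm using \((2^sH)^{\Oh(1)}n\) operations that
returns either nothing or a feasible set of size \(s\). If \(\mathcal A\ne\emptyset\), it returns a set
that costs no more than any member of \(\mathcal A\).
\end{lemma}

\begin{proof}
Start with the empty arrangement and scan \(E\). For the next element \(e\), the candidates are the
stored arrangements and their extensions that put \(e\) in one free slot. Within each type, sort
the candidates by cost. Keep those whose vector is outside the span of the vectors kept before.
At most \(3^sH\) arrangements are kept. At the end, test all stored complete arrangements against
all failures, and return a cheapest feasible image. The operation bound follows.

Fix \(\pi^*\in\mathcal A\). We claim that, after each step, there are a stored \(\pi\) and an
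arrangement \(\zeta\) of unscanned elements with \(\pi\cup\zeta\in\mathcal A\) and
\(w(\pi\cup\zeta)\le w(\pi^*)\). Initially, take \(\zeta=\pi^*\). When \(e\) is scanned, move it from
\(\zeta\) to \(\pi\) if \(\zeta\) uses it. Now \(\pi\) is a candidate, so \(\Phi(\pi)\) is a linear
combination of vectors of kept candidates with the same type and no greater cost. The map \(L\)
for this type and \(\zeta\) is nonzero on \(\Phi(\pi)\), hence on one of those vectors. The
corresponding candidate can replace \(\pi\). At the end \(\zeta\) is empty, which proves the lemma.
\qed
\end{proof}

\subsection{A coefficient identity for linear systems}\label{sec:identity}

Let \(K\) be a field of characteristic \(p\), and let \(q>1\) be a power of \(p\). For
\(g\in K[y_1,\dots,y_m]\), let \(\kappa(g)\) be the coefficient of \((y_1\cdots y_m)^{q-1}\) in \(g\).

\begin{lemma}\label{lem:frobenius}
Let \(A\in K^{m\times m}\), \(v\in K^m\), and \(f\in K[y_1,\dots,y_m]\) with \(\deg f\le q-2\). Then
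\[
  \kappa\Bigl(f\prod_{i=1}^m(Ay+v)_i^{\,q-1}\Bigr)=
  \begin{cases}
    \det(A)^{q-1}f(-A^{-1}v)&\text{if }\det A\ne0,\\
    0&\text{if }\det A=0.
  \end{cases}
\]
\end{lemma}

\begin{proof}
If \(\ell=c_0+\sum_jc_jy_j\) is affine, then \(\ell^q=c_0^q+\sum_jc_j^qy_j^q\). Multiples of \(y_j^q\)
do not contribute to \(\kappa\). Therefore
\begin{equation}\label{eq:vanish}
  \kappa(\ell^qg)=c_0^q\,\kappa(g)=0\qquad\text{whenever }\deg g<m(q-1).
\end{equation}
Put \(\ell_i=(Ay+v)_i\).

\step{The case \(f=1\).}
We show that \(\kappa(\prod_i\ell_i^{q-1})=\det(A)^{q-1}\). Only the top-degree part of the product
matters, so assume \(v=0\). Adding a multiple of \(\ell_j\) to another form \(\ell_i\) changes the
product by \(\ell_j^qg\), where \(\deg g\le m(q-1)-q\). By~\eqref{eq:vanish}, neither side changes.
Scaling a row by \(c\) multiplies both sides by \(c^{q-1}\). Swapping rows changes neither side,
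since \((-1)^{q-1}=1\) in \(K\). We may thus assume that \(A\) is the identity or has a zero row, and
both cases are immediate.

\step{Invertible matrices.}
The forms \(\ell_i\) are affine coordinates centered at \(y^*=-A^{-1}v\). Hence
\(f=f(y^*)+\sum_i\ell_ig_i\) with \(\deg g_i<q-2\). The term \(\ell_ig_i\) contributes
\(\kappa(\ell_i^q\,g_i\prod_{j\ne i}\ell_j^{q-1})\), which vanishes by~\eqref{eq:vanish}. The constant
term contributes \(f(y^*)\det(A)^{q-1}\).

\step{Singular matrices.}
Let \(\tilde f(y_0,y)=y_0^{q-2}f(y/y_0)\), which is a polynomial. Apply the previous case to a matrix
\(A\) of indeterminates. It shows that the coefficient in question equals
\(\det(A)\,\tilde f(\det A,-\adj(A)v)\). This is a polynomial identity in the entries of \(A\), and its
right-hand side vanishes on singular matrices.
\qed
\end{proof}

\subsection{The Frobenius certificate}\label{sec:certificate}

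Let \(\pi\) be a complete arrangement whose first \(r\) slots hold a basis. There are unique
polynomials \(g_1,\dots,g_s\in\F[x]\) with
\begin{equation}\label{eq:kernel}
  g_j=x^j\quad(r<j\le s),\qquad \sum_{j=1}^sa_{\pi(j),i}\,g_j=0\quad(i\in[r]).
\end{equation}
They span the same space as \(x^{r+1},\dots,x^s\), so they form a full labelling. By
Proposition~\ref{prop:labels}, \(\pi\) is valid exactly when the polynomials in its vulnerable slots
are \(k\)-wise independent over \(\F\). The following known lemma~\cite{gr,lmps} lets us replace each
polynomial by \(k\) of its values.

\begin{lemma}\label{lem:folded}
Let \(\theta\) be an indeterminate. Polynomials \(g_1,\dots,g_h\in\F[x]\) are independent over \(\F\)
if and only if \(\det(g_j(\theta^c))_{j,c\in[h]}\ne0\).
\end{lemma}

\begin{proof}
A dependency among the polynomials is a dependency among the rows. If they are independent,
row operations over \(\F\) give them degrees \(d_1<\dots<d_h\). The term of a permutation \(\tau\) in
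the determinant then has degree \(\sum_jd_j\tau(j)\). By the rearrangement inequality, the identity
is the unique maximizer, so its leading term does not cancel.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We construct a certificate for the set of all valid arrangements. Put \(K=\F(\theta)\) and
\(m=kr\). Introduce variables \(y_{j,c}\) for \(j\in[r]\) and \(c\in[k]\). For \(r<j\le s\), let
\(y_{j,c}\) denote the constant \(\theta^{jc}\in K\).

\step{Validity as a polynomial test.}
For \(U\subseteq[s]\), define
\[
  f_U=\prod_{\substack{F\subseteq U\\1\le|F|\le k}}\det\bigl(y_{j,c}\bigr)_{j\in F,\ c\in[|F|]} .
\]
By~\eqref{eq:failures}, its degree in the \(m\) variables is at most \(k(6r)^k\). Let \(q\) be the least
power of \(p\) with \(q\ge k(6r)^k+2\). Then \(\log q=\Oh(k\log(r+1)+\log p)\).

A complete arrangement \(\pi\) defines \(m\) affine forms
\[
  \ell_{i,c}=\sum_{j=1}^sa_{\pi(j),i}\,y_{j,c}\qquad(i\in[r],\ c\in[k]).
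\]
Their coefficient matrix consists of \(k\) diagonal copies of \([a_{\pi(1)}\mid\dots\mid a_{\pi(r)}]\).
It is invertible exactly when the first \(r\) slots hold a basis. In that case,
\eqref{eq:kernel} shows that the common zero of the forms is \(y_{j,c}=g_j(\theta^c)\). By
Lemma~\ref{lem:folded}, \(f_{\pi^{-1}(V)}\) is nonzero at this point exactly when \(\pi\) is valid.
Lemma~\ref{lem:frobenius} now gives, for every complete arrangement,
\begin{equation}\label{eq:valid}
  \pi\text{ is valid}\quad\Longleftrightarrow\quad
  \kappa\Bigl(f_{\pi^{-1}(V)}\prod_{i,c}\ell_{i,c}^{\,q-1}\Bigr)\ne0 .
\end{equation}

\step{Separating the completion.}
Introduce \(m\) more variables \(z_{i,c}\). For an arrangement \(\pi\) on \(X\), define
\[
  \Phi(\pi)=\prod_{i=1}^r\prod_{c=1}^k\Bigl(z_{i,c}+\sum_{j\in X}a_{\pi(j),i}\,y_{j,c}\Bigr)^{q-1}
  \in\F[\theta,y,z],
\]
and identify it with its coefficient vector over \(\F\). Given a type \((X,U)\) and an arrangement
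\(\zeta\) on \([s]\setminus X\), let \(L\) act in three steps. It substitutes
\(\sum_{j\notin X}a_{\zeta(j),i}y_{j,c}\) for \(z_{i,c}\), multiplies by \(f_{U\cup\zeta^{-1}(V)}\), and applies
\(\kappa\). This is an \(\F\)-linear map into \(\F[\theta]\) that depends only on the type and on
\(\zeta\). By~\eqref{eq:valid}, it satisfies Definition~\ref{def:certificate}.

\step{Dimension and running time.}
The polynomial \(\Phi(\pi)\) has total degree at most \(m(q-1)\) in the \(2m\) variables \(y,z\), and
degree at most \(mqbk\) in \(\theta\). We may therefore take
\[
  H=(mqbk+1)\binom{m(q+1)}{2m}\le(mqbk+1)(3q)^{2m}=q^{\Oh(kr)} .
\]
Multiplying the factors one at a time computes \(\Phi(\pi)\) with \(H^{\Oh(1)}\) operations. Since
\(s\le2kr\), Lemma~\ref{lem:dp} uses \(q^{\Oh(kr)}n\) operations for each \(s\). The bound on \(\log q\)
completes the proof.
\qed
\end{proof}

\begin{remark}
Take \(s=r+k\) and \(V=E\). The algorithm then finds a cheapest set of \(r+k\) columns in general
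position, that is, a cheapest restriction isomorphic to \(U_{r,r+k}\). For \(k=1\), it finds a
cheapest spanning circuit with \((pr)^{\Oh(r)}n\) operations.
\end{remark}

\subsection{Small finite fields}\label{sec:finite}

Over a small field, one value of each polynomial \(g_j\) is enough, and these values can be guessed.

\begin{proof}[of Theorem~\ref{thm:finite}]
Let \(W\) be the smallest extension of \(\F=\F_Q\) with more than \(b(6Qr)^k\) elements. Then
\(|W|=(Qr)^{\Oh(k)}\), so \(W\) can be constructed by exhaustive search. Enumerate all
\(\theta,y_1,\dots,y_r\in W\), and put \(y_j=\theta^j\) for \(r<j\le s\). For each choice, let
\(\mathcal A\) consist of the complete arrangements such that
\begin{enumerate}
  \item[(i)] the first \(r\) slots hold a basis;
  \item[(ii)] \(\sum_ja_{\pi(j),i}y_j=0\) for all \(i\in[r]\);
  \item[(iii)] the \(y_j\) in vulnerable slots are \(k\)-wise independent over \(\F\).
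\end{enumerate}
These arrangements are valid by Proposition~\ref{prop:labels}.

\step{Some choice succeeds.}
Let \(\pi\) be valid, and take the polynomials from~\eqref{eq:kernel}. There are at most
\((6Qr)^k\) nontrivial \(\F\)-combinations of at most \(k\) polynomials in vulnerable slots. Each is
nonzero and has degree at most \(b\). Some \(\theta\in W\) is therefore a root of none of them. For
this \(\theta\) and \(y_j=g_j(\theta)\), we have \(\pi\in\mathcal A\).

\step{The certificate.}
Index the coordinates by pairs \((u,I)\) with \(u\in W^r\) and \(I\subseteq[r]\). For \(\pi\) on \(X\),
the coordinate \((u,I)\) is zero unless \(|I|=|X\cap[r]|\) and \(u_i=\sum_{j\in X}a_{\pi(j),i}y_j\) for
all \(i\). In that case, it is the minor with rows \(I\) and the columns in slots \(X\cap[r]\); the empty
minor is one.

A type and a completion \(\zeta\) determine whether (iii) holds. If it fails, take \(L=0\).
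Otherwise, let \(L\) read the block \(u\) given by \(u_i=-\sum_{j\notin X}a_{\zeta(j),i}y_j\), and compute
from it the Laplace expansion of the determinant of the first \(r\) slots. The result is nonzero
exactly when (i) and (ii) hold. The dimension is \((2|W|)^r\), and there are \(|W|^{r+1}\) choices of
labels. Lemma~\ref{lem:dp} gives the bound.
\qed
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

Both reductions split a sparse formula into groups and enforce agreement between the groups
through independence of labels. We begin with the two steps they share. In this section \(k\ge4\)
and \(p\) are fixed, and the number \(N\) of clauses is sufficiently large. Constants in \(\Oh(\cdot)\)
may depend on \(k\) and \(p\); the explicit numerical constants do not.

\subsection{Splitting the formula and realizing labels}\label{sec:systems}

\begin{lemma}\label{lem:split}
Let \(1\le\sigma\le N^{1/5}\) and \(\mu=\lfloor4N/\sigma^2\rfloor\). In polynomial time, one can partition
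the clauses of a sparse formula into \(\sigma\) groups \(C_u\) and its variables into \(\sigma\) groups
\(D_v\) with the following property. The set \(X_{u,v}\) of variables of \(D_v\) that occur in \(C_u\)
has size at most \(\mu\), for all \(u,v\).
\end{lemma}

\begin{proof}
Distribute the clauses evenly. Classify the variables by the set of clause groups in which they
occur, and distribute each class evenly among the variable groups. At most \(\sigma^2\) classes
involve a given \(C_u\), and together they contain at most \(3\lceil N/\sigma\rceil\) variables. Hence
\(|X_{u,v}|\le3\lceil N/\sigma\rceil/\sigma+\sigma^2\le4N/\sigma^2\).
\qed
\end{proof}

A \emph{local assignment} of \(C_u\) is an assignment to its variables that satisfies its clauses.
A local assignment of \(D_v\) is any assignment to \(D_v\). Each group has at most \(2^{4N/\sigma}\)
local assignments, and we may assume it has at least one. The formula is satisfiable exactly when
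we can choose local assignments so that \(C_u\) and \(D_v\) agree on \(X_{u,v}\) for all \(u,v\).

\begin{definition}
A \emph{label system} in a finite-dimensional \(\F\)-vector space \(W\) has a set \(J\) of
\emph{sources} and a disjoint set \(R\) of \emph{checks}. Each source \(j\) is safe or vulnerable and
has a nonzero label \(T_j\in W\). Each check \(i\) has an offset \(T_i\in W\). The sources in a subset
\(J^*\) are \emph{active}, and each of them has a nonempty list \(\mathcal L_j\subseteq\F^R\). The other
sources are \emph{passive}; they are vulnerable and their labels span \(W\).

A choice of \(x_j\in\mathcal L_j\) for all \(j\in J^*\) gives check \(i\) the label
\[
  y_i=T_i+\sum_{j\in J^*}x_{j,i}T_j .
\]
The choice is \emph{good} if the labels of all checks and all vulnerable sources together are
\(k\)-wise independent.
\end{definition}

\begin{lemma}\label{lem:realize}
From a label system over a finite field, one can construct in polynomial time a size-budget
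instance of rank at most \(2(|J|+|R|)+k|J^*|\) that is a yes-instance exactly when a good choice
exists. If no source is safe, then no element is safe.
\end{lemma}

\begin{proof}
We partition the columns into classes. A \emph{transversal} takes one column from each class.

\step{The initial matrix.}
The class of an active source \(j\) has one column \((j,x)\) for each \(x\in\mathcal L_j\), with the
safety type of \(j\). Each passive source and each check has a class with one vulnerable column.
Choose a set \(J_0\) of passive sources whose labels form a basis of \(W\). Write
\(T_i=\sum_{l\in J_0}\tau_{i,l}T_l\) for \(i\in J\cup R\). Create a row for each
\(i\in(J\setminus J_0)\cup R\), with entry \(1\) on class \(i\) and entry \(-\tau_{i,l}\) on class
\(l\in J_0\). If \(i\) is a check, the row also has entry \(-x_i\) on each column \((j,x)\). All other
entries are zero.

Transversals correspond to choices. Each transversal spans, since its columns outside \(J_0\) form
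a unitriangular matrix. The vectors \(T_j\) and \(y_i\) form a labelling of it, which is full because
\(\dim W=|J_0|\). By Proposition~\ref{prop:labels}, the transversal is feasible exactly when the
choice is good. As source labels are nonzero, every transversal also spans after the removal of
any one safe column.

\step{Guards.}
To \emph{guard} a class, add a row that is \(1\) on the class and \(0\) on all other existing columns.
Then add a set \(\Gamma\) of \(k\) vulnerable copies of the new unit vector, each in a class of its own.
A transversal \(B\) becomes \(B\cup\Gamma\), and it still spans after the removal of one safe column.

We claim that feasibility is unchanged. If \(B\cup\Gamma\) is feasible, deleting the new row shows
that \(B\) was feasible. Conversely, let \(B\) be feasible. If a failure spares a column of \(\Gamma\),
that column and the survivors of \(B\) span. The only other failure is \(\Gamma\) itself. Let \(e\) be
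the column of \(B\) in the guarded class. Whether \(e\) is safe or vulnerable, \(B\setminus\{e\}\) spans
the old space. It is zero in the new row, where \(e\) has entry \(1\). Thus \(B\) spans the new space.

\step{Forcing a transversal.}
First guard every active class. Then guard, once each, all non-active classes present at that
point. The rank becomes at most \(2(|J|+|R|)+k|J^*|\). A row from the second round has exactly
\(k+1\) nonzero entries, all vulnerable, so a feasible set contains all these columns. It therefore
contains every non-active class. A row from the first round is supported on one active class and
\(k\) vulnerable columns, so a feasible set meets every active class. Let \(\beta\) be the number of
classes. Every feasible set of size at most \(\beta\) is then a transversal.
\qed
\end{proof}

\subsection{Large fields: Reed--Solomon labels}\label{sec:rs}

Put \(m=\lceil\sqrt N\rceil\), and let \(Q\) be the largest even power of \(p\) with \(Q\le m^{k-1}\).
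Then \(Q\ge m^3/p^2\) and \(\log Q\ge(k/3)\log N\). In \(W=\F_Q^k\), consider the normal rational
curve
\[
  \nu(t)=(1,t,\dots,t^{k-1})\quad(t\in\F_Q),\qquad\nu(\infty)=(0,\dots,0,1).
\]
These \(Q+1\) vectors are \(k\)-wise independent. Let \(\mathcal C\) be the set of their scalar
multiples, including zero. We first show that a small part of the curve excludes every label
outside \(\mathcal C\).

\begin{lemma}\label{lem:rs-cover}
There is a set \(\Sigma\subseteq\F_Q\) of size \(\Oh(\sqrt N\log N)\) such that every
\(y\in W\setminus\mathcal C\) is spanned by \(k-1\) vectors \(\nu(t)\) with \(t\in\Sigma\). Such a set can
be found in time \(2^{o(N)}\).
\end{lemma}

\begin{proof}
Put \(h=k-1\) and fix \(y\notin\mathcal C\). Regard vectors of \(W\) as linear functionals on
polynomials of degree at most \(h\), so that \(\nu(t)\) is evaluation at \(t\). Define
\[
  \Psi(t_1,\dots,t_h)=y\bigl((x-t_1)\cdots(x-t_h)\bigr).
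\]
If \(\Psi\) vanishes at distinct \(t_1,\dots,t_h\), then \(y\) lies in the hyperplane spanned by the
\(\nu(t_j)\). The polynomial \(\Psi\) is symmetric, has degree at most one in each variable, and
determines \(y\). It is nonconstant, because \(y\) is not a multiple of \(\nu(\infty)\). Call a zero of
\(\Psi\) \emph{regular} if all \(h\) partial derivatives are nonzero there.

\step{There are many regular zeros.}
Write \(\Psi=At_1+B\), with \(A,B\) polynomials in \(t_2,\dots,t_h\) and \(A\ne0\). For \(j\ge2\), put
\(\Omega_j=A\,\partial_jB-B\,\partial_jA\). Suppose that some \(\Omega_j\) is the zero polynomial. By
symmetry, all of them are. Since \(A\) and \(B\) are affine in \(t_j\), the equation \(\Omega_j=0\) says
that \(B/A\) does not involve \(t_j\). Thus \(B/A\) is a constant \(-t\). By symmetry, \(\Psi\) is then a
scalar multiple of \(\prod_j(t-t_j)\). This makes \(y\) a multiple of \(\nu(t)\), a contradiction.

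Hence \(A\prod_{j\ge2}\Omega_j\) is a nonzero polynomial of degree at most \(2k^2\). By the
Schwartz--Zippel lemma, it is nonzero on at least half of \(\F_Q^{h-1}\). At each such point, setting
\(t_1=-B/A\) gives a zero with \(\partial_1\Psi=A\ne0\) and \(\partial_j\Psi=\Omega_j/A\ne0\). A uniform
point of \(\F_Q^h\) is therefore a regular zero with probability at least \(1/(2Q)\).

\step{A random grid contains one.}
Choose \(u_{j,l}\in\F_Q\) independently and uniformly for \(j\in[h]\) and \(l\in[m]\). For
\(\tau\in[m]^h\), let \(\mathcal E_\tau\) be the event that \((u_{1,\tau_1},\dots,u_{h,\tau_h})\) is a
regular zero. Let \(Y\) count the events that occur, and put \(\lambda=m^h/Q\ge1\). Then
\(\mathbb EY\ge\lambda/2\).

Suppose \(\tau_j\ne\tau'_j\), and condition on all variables except \(u_{j,\tau'_j}\). This decides
\(\mathcal E_\tau\). At most one value of the remaining variable makes \(\mathcal E_{\tau'}\) occur,
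since it must be the root of an affine function with nonzero slope. Consequently,
\(\mathbb EY^2\le(1+\lambda)\mathbb EY\), and
\[
  \Pr[Y>0]\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\frac{\lambda/2}{1+\lambda}\ge\frac14 .
\]
Two of the \(u_{j,l}\) coincide with probability at most \((hm)^2/Q\le1/8\). With probability at least
\(1/8\), therefore, \(y\) is spanned by \(h\) of the vectors \(\nu(u_{j,l})\).

Take the union of \(\lceil9k\ln Q\rceil\) independent samples. It fails for a given \(y\) with
probability below \(Q^{-k}\), so some outcome works for all \(y\). Exhaustive search finds one in time
\(Q^{\Oh(\sqrt N\log N)}=2^{o(N)}\).
\qed
\end{proof}

A label in \(\mathcal C\) need not equal its offset. Three checks remove this ambiguity.

\begin{lemma}\label{lem:three}
If \(\nu(t)+\delta\in\mathcal C\) for three distinct values of \(t\), then \(\delta=0\).
\end{lemma}

\begin{proof}
Suppose \(\delta\ne0\). Each of the three values \(t\) expresses \(\delta\) as a combination of at most
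two distinct curve vectors, with a nonzero coefficient on \(\nu(t)\). Any four curve vectors are
independent, so this expression is unique. It cannot involve three distinct vectors.
\qed
\end{proof}

We can now force a combination of source labels to vanish. However, vulnerable sources have
independent labels, so the symbols of two sources cannot cancel each other directly. We compare
\(k\) pairs of symbols at once by passing them through relays that apply a field automorphism.

\begin{proof}[of Theorem~\ref{thm:lower}(a)]
Write \(\bar t=t^{\sqrt Q}\). The trace \(t\mapsto t+\bar t\) maps \(\F_Q\) onto \(\F_{\sqrt Q}\), with
fibers of size \(\sqrt Q\). Let \(G\subseteq\F_{\sqrt Q}\) be an additive subgroup whose order \(\sigma\)
satisfies \(\log N\le\sigma<p\log N\). Apply Lemma~\ref{lem:split}, indexing both kinds of groups by
\(G\). Encode the assignments to each \(X_{u,v}\) injectively by words of
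\(\ell=\lceil\mu/\log Q\rceil\) symbols from \(\F_Q\).

\step{Sources.}
All sources are vulnerable, and a source placed at \(t\in\F_Q\) has label \(\nu(t)\). Choose \(\alpha\)
with \(\alpha+\bar\alpha\notin G\). Place an active source for \(C_u\) at \(\alpha+u\), and one for
\(D_v\) at \(v-\bar\alpha\). For each \(c\in G\), place active \emph{relays} at a set \(M_c\) of \(k\) points
of trace \(c\). The choice of \(\alpha\) makes the \(2\sigma\) group points distinct and puts their traces
outside \(G\). Hence all these points are distinct. Place passive sources at the unused points of the
set \(\Sigma\) from Lemma~\ref{lem:rs-cover}, and at \(k\) further points.

For \(c\in G\), the map \(\phi_c(t)=c-\bar t\) fixes \(M_c\) pointwise and sends the point of \(C_u\) to
the point of \(D_{c-u}\). Moreover,
\begin{equation}\label{eq:twist}
  \sum_j\lambda_j\nu(t_j)=0\quad\Longrightarrow\quad\sum_j\bar\lambda_j\nu(\phi_c(t_j))=0 .
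\end{equation}
Indeed, the left side gives \(\sum_j\lambda_j(c-t_j)^a=0\) for \(0\le a<k\), and conjugation gives the
right side.

\step{Checks and lists.}
Partition \(G\) into \(\lceil\sigma/k\rceil\) blocks of size at most \(k\). A \emph{batch} is a triple
\((c,\Pi,l)\) of an element \(c\in G\), a block \(\Pi\), and an index \(l\in[\ell]\). Each group source
chooses a local assignment. Each relay \(t\in M_c\) chooses a symbol \(z_t\in\F_Q\) separately for every
batch with first entry \(c\). Fix a batch. For \(u\in\Pi\), let \(x_u\) and \(x'_u\) be the \(l\)th symbols
of the assignments to \(X_{u,c-u}\) chosen by \(C_u\) and by \(D_{c-u}\), respectively. Define
\[
  \delta=\sum_{u\in\Pi}x_u\,\nu(\alpha+u)+\sum_{t\in M_c}z_t\,\nu(t),\qquad
  \delta'=\sum_{u\in\Pi}\overline{x'_u}\,\nu(\phi_c(\alpha+u))+\sum_{t\in M_c}\bar z_t\,\nu(t).
\]
Create three checks with labels \(\nu(t)+\delta\) and three with labels \(\nu(t)+\delta'\), using a
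new point \(t\) for every check. The coefficient of each source label depends only on the choice of
that source, so this specifies the lists. The number of checks is
\[
  |R|=6\sigma\lceil\sigma/k\rceil\ell\le6\sigma\cdot\frac{2\sigma}k\cdot\frac{5N}{\sigma^2\log Q}
  \le\frac{180N}{k^2\log N}.
\]
There are enough new points because \(Q\ge N^{3/2}/p^2\).

\step{Correctness.}
In each batch, exactly one choice of relay symbols gives \(\delta=0\), since the labels of \(M_c\) form a
basis. For that choice, \eqref{eq:twist} yields
\[
  \delta'=\sum_{u\in\Pi}\bigl(\overline{x'_u}-\overline{x_u}\bigr)\,\nu(\phi_c(\alpha+u)).
\]
As \(|\Pi|\le k\), this vanishes exactly when \(x_u=x'_u\) for all \(u\in\Pi\). Every symbol of every
\(X_{u,v}\) occurs in a batch with \(c=u+v\). Thus the formula is satisfiable exactly when some choice
makes all vectors \(\delta,\delta'\) zero.

Such a choice is good, because all labels are then distinct vectors of the curve. Conversely, in a
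good choice, Lemma~\ref{lem:rs-cover} puts every check label in \(\mathcal C\).
Lemma~\ref{lem:three} then forces all \(\delta,\delta'\) to vanish.

\step{Parameter bound.}
Each list has \(2^{\Oh(N/\sigma)}=2^{o(N)}\) members, and \(|J|=\Oh(\sqrt N\log N)\).
Lemma~\ref{lem:realize} produces, in time \(2^{o(N)}\), an instance without safe elements of rank
\(r\le400N/(k^2\log N)\). Hence \(k^2r\log r\le400N\). An algorithm as in~(a) would decide
satisfiability in time \(2^{400\varepsilon N+o(N)}\). This contradicts ETH for
\(\varepsilon=\varepsilon_0/2500\).
\qed
\end{proof}

\subsection{The binary field: BCH labels}\label{sec:bch}

Let \(\rho\) be the least power of two with \(\rho\ge400N/(k\log N)\). Put
\[
  a=\lceil k/2\rceil,\qquad g=k-1-a\ge k/5,\qquad
  \sigma=\lfloor(g/4)\log\rho\rfloor\ge(k/21)\log N .
\]
Regard \(W=\F_\rho^a\) as a vector space over \(\F_2\), and define
\(\eta(t)=(t,t^3,\dots,t^{2a-1})\). By the BCH bound~\cite{ms}, the vectors \(\eta(t)\) with \(t\ne0\)
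are \(2a\)-wise independent over \(\F_2\).

Let \(\chi(x)=(-1)^{\Tr x}\), where \(\Tr\) is the trace from \(\F_\rho\) to \(\F_2\). Weil's bound
\cite[Theorem~5.38]{ln} states that \(|\sum_{t\in\F_\rho}\chi(P(t))|\le(d-1)\sqrt\rho\) for every
polynomial \(P\) of odd degree \(d\). In particular, the set \(\Sigma=\{t:\chi(t^{2a+1})=1\}\) has size
\(\rho/2+\Oh(\sqrt\rho)\). It contains zero. Call a vector of \(W\) \emph{covered} if it is a sum of at
most \(k-1\) vectors \(\eta(t)\) with \(t\in\Sigma\).

\begin{lemma}\label{lem:bch-cover}
The vectors \(\eta(t)\) with \(t\in\Sigma\) span \(W\). In time \(2^{o(N)}\), one can find a subspace
\(\Delta\subseteq W\) of dimension \(2\sigma\) and at least \(\rho/4\) points \(t\notin\Sigma\) such that
\(\eta(t)+\delta\) is covered for each of these points and each nonzero \(\delta\in\Delta\).
\end{lemma}

\begin{proof}
Let \(\mathcal D_j\) be the distribution of \(\eta(t_1)+\dots+\eta(t_j)\) for independent uniform
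\(t_i\in\Sigma\). A nontrivial character of \(W\) takes the value \(\chi(P(t))\) at \(\eta(t)\), where
\(P\) has odd degree at most \(2a-1\). By Weil's bound,
\[
  \sum_{t\in\Sigma}\chi(P(t))=\frac12\sum_{t\in\F_\rho}\bigl(\chi(P(t))+\chi(P(t)+t^{2a+1})\bigr)
  =\Oh(\sqrt\rho).
\]
Thus every nontrivial character has expectation \(\Oh(\rho^{-1/2})\) under \(\mathcal D_1\).

The quantity \(\|\mathcal D_a\|_2^2\) is the probability that \(2a\) samples sum to zero. By
\(2a\)-wise independence, each nonzero point must then occur an even number of times. Only
\(\Oh(\rho^a)\) tuples have this property, so \(\|\mathcal D_a\|_2^2=\Oh(1/|W|)\). Since \(k-1=a+g\),
Parseval's identity gives
\[
  \sum_{y\in W}\Bigl(\mathcal D_{k-1}(y)-\frac1{|W|}\Bigr)^2
  \le\Oh(\rho^{-g})\,\|\mathcal D_a\|_2^2=\Oh\bigl(\rho^{-g}/|W|\bigr).
\]
Each uncovered vector contributes \(|W|^{-2}\). Hence only \(\Oh(\rho^{-g}|W|)\) vectors are
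uncovered. More than half of \(W\) is therefore covered, which proves the spanning claim.

Choose \(\Delta\) uniformly among subspaces of dimension \(2\sigma\). It contains any fixed nonzero
vector with probability at most \(|\Delta|/|W|\le\rho^{g/2}/|W|\). A fixed point \(t\) therefore fails
the required condition with probability \(\Oh(\rho^{-g/2})\). For some \(\Delta\), at least \(\rho/4\)
points outside \(\Sigma\) satisfy it. There are only \(2^{\Oh(\log^2N)}\) subspaces to try.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}(b)]
Apply Lemma~\ref{lem:split}, indexing the groups by \(\mathbb Z_\sigma\). Encode the assignments to
each \(X_{u,v}\) injectively by \(\mu\) bits. Take \(\Delta\) from Lemma~\ref{lem:bch-cover}, with a basis
consisting of vectors \(e_u\) and \(e'_v\) for \(u,v\in\mathbb Z_\sigma\).

\step{The construction.}
The passive sources have labels \(\eta(t)\) for \(t\in\Sigma\setminus\{0\}\). All active sources are
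safe. The source of \(C_u\) has label \(e_u\), the source of \(D_v\) has label \(e'_v\), and each chooses
a local assignment. For each pair \((u,v)\), a relay with label \(e_u+e'_v\) chooses a word of \(\mu\)
bits.

Create one check for each \(c\in\mathbb Z_\sigma\) and \(l\in[\mu]\). Let \(x_u\), \(x'_u\), and \(z_u\) be
the \(l\)th bits chosen for the pair \((u,c-u)\) by \(C_u\), by \(D_{c-u}\), and by their relay. The
check has label \(\eta(t)+\delta\), where
\[
  \delta=\sum_{u}\bigl(x_ue_u+x'_ue'_{c-u}+z_u(e_u+e'_{c-u})\bigr)\in\Delta
\]
and \(t\) is a point from Lemma~\ref{lem:bch-cover} used by no other check. There are enough points,
since \(|R|=\sigma\mu\le84N/(k\log N)\le\rho/4\).

\step{Correctness.}
We have \(\delta=0\) exactly when \(x_u=z_u=x'_u\) for all \(u\). Thus the formula is satisfiable
exactly when all these vectors can be made zero. In that case, the labels of checks and vulnerable
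sources are vectors \(\eta(t)\) with distinct nonzero \(t\), so the choice is good. If some \(\delta\) is
nonzero, its check label is a sum of at most \(k-1\) passive labels, so the choice is not good.

\step{Parameter bound.}
All lists have size \(2^{o(N)}\). Also \(|J^*|=\Oh(\sigma^2)\) and \(|J|+|R|\le\rho+\Oh(\sigma^2)\).
Lemma~\ref{lem:realize} gives a binary instance of size \(2^{o(N)}\) and rank \(r\le3\rho\). Hence
\(kr\log r\le2400N\), and the same value \(\varepsilon=\varepsilon_0/2500\) contradicts ETH.
\qed
\end{proof}

\section{Characteristic zero: a boundary for polynomial certificates}\label{sec:zero}

\subsection{Integer matrices}

\begin{proof}[of Corollary~\ref{cor:integer}]
Fix an optimum of size at most \(b\). For each allowed failure, choose a nonzero \(r\times r\) minor
of the survivors. Each minor has absolute value at most \((r2^\ell)^r\). By~\eqref{eq:failures}, at
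most \(M=\lceil(6r)^kr(\ell+\log r)\rceil\) primes divide one of them. The optimum therefore remains
feasible modulo one of the first \(M+1\) primes, all of which are \(\Oh(M^2)\).

Run the algorithm of Theorem~\ref{thm:main} modulo each of these primes for which the matrix keeps
rank \(r\). A set that is feasible modulo such a prime is feasible over \(\mathbb Q\), so the cheapest
result is optimal. The second bound follows from \((\log n)^x\le x^{2x}+\Oh(n)\), applied with
\(x=\Oh(kr)\).
\qed
\end{proof}

\subsection{Certificates over the complex numbers}

Consider a polynomial whose variables are divided into two sides. Its \emph{split rank} is the rank
of its coefficient matrix, with rows indexed by monomials of one side and columns by monomials of
the other. Split rank does not increase under separate substitutions on the two sides, or under
coefficientwise limits. It is unchanged by multiplication by a nonzero polynomial in the variables
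of one side.

\begin{proof}[of Theorem~\ref{thm:barrier}]
Some coordinate \(G(P,Z)\) of \(L_Z(\Phi(P))\) is a nonzero polynomial, and it has split rank at most
\(H\). It vanishes whenever a maximal minor of \([P\mid Z]\) vanishes. These minors are distinct
irreducible polynomials, so their product divides \(G\). We simplify \(G\) without increasing its split
rank.

\step{A repeated determinant.}
Put \(d=2h+1\), and let \(D\) be the product of the \(d\) minors that omit one of the last \(d\) columns.
Specialize
\[
  [P\mid Z]=\left(\begin{array}{c|cc}I&I&0\\X&Y&0\\0&0&C\end{array}\right),
  \qquad C=[I_{2h}\mid\mathbf 1],
\]
where \(X\) and \(Y\) are \(3h\times3h\) matrices of variables. Then \(D\) becomes \(\pm\det(X-Y)^d\).
Substitute the constants one at a time. Before setting a variable \(x\) to \(c\), divide \(G\) by the
largest possible power of \(x-c\). The current \(D\) is not divisible by \(x-c\), so it still divides
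\(G\). We obtain a nonzero multiple \(G(X,Y)\) of \(\det(X-Y)^d\) with split rank at most \(H\).

\step{A function of the difference.}
Write \(G=\sum_jG_j(Y,X-Y)\), where \(G_j\) is homogeneous of degree \(j\) in its second argument. Take
the least \(j\) with \(G_j\ne0\), and choose \(Y_0\) such that \(g=G_j(Y_0,\cdot)\ne0\). Then \(\det^d\)
divides \(g\), and
\[
  g(X-Y)=\lim_{t\to0}t^{-j}\,G(Y_0+tX,\,Y_0+tY)
\]
has split rank at most \(H\).

\step{A product of principal minors.}
Consider all nonzero degree-\(j\) forms \(g\) that are divisible by \(\det^d\) and for which \(g(X-Y)\)
has split rank at most \(H\). Up to scalars, they form a nonempty projective variety. This variety is
preserved by the maps \(g(X)\mapsto g(T_-XT_+)\), where \(T_-\) and \(T_+\) are invertible lower and
upper triangular matrices. By Borel's fixed-point theorem~\cite{borel}, a connected solvable
algebraic group acting on a nonempty projective variety has a fixed point. We may therefore assume
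that these maps only rescale \(g\).

Let \(\Delta_i\) denote the \(i\)th leading principal minor. The matrices on which no \(\Delta_i\)
vanishes form a dense orbit, so \(g\) has no zero there. As the \(\Delta_i\) are irreducible, \(g\) is a
scalar multiple of \(\prod_{i=1}^{3h}\Delta_i^{d_i}\), with \(d_i\ge0\) and \(d_{3h}\ge d\).

\step{Counting dimensions.}
For \(2h\times h\) matrices \(A,B\) of variables, substitute
\[
  X=\begin{pmatrix}I_{2h}&0\\A^{\mathsf T}&0\end{pmatrix},\qquad
  Y=\begin{pmatrix}0&B\\0&0\end{pmatrix}.
\]
Taking Schur complements turns \(g(X-Y)\) into a nonzero scalar multiple of
\(\prod_{i=1}^h\Delta_i(A^{\mathsf T}B)^{d_{2h+i}}\). Its split rank is the dimension of the span of the
polynomials in \(A\) obtained by fixing \(B\). This span is stable under the action of
\(\mathrm{GL}_{2h}(\mathbb C)\) on the rows of \(A\). Taking \(B\) to be the first \(h\) columns of
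\(I_{2h}\) shows that it contains \(\prod_i\Delta_i(A)^{d_{2h+i}}\). That polynomial is a highest-weight
vector whose weight \(\lambda\) satisfies \(\lambda_h=d_{3h}\ge d\) and
\(\lambda_{h+1}=\dots=\lambda_{2h}=0\). Weyl's dimension formula~\cite{fh} now gives
\[
  H\ge\prod_{1\le i<l\le2h}\frac{\lambda_i-\lambda_l+l-i}{l-i}
  \ge\prod_{i\le h<l}\Bigl(1+\frac d{l-i}\Bigr)\ge2^{h^2}=2^{r^2/64},
\]
where we used \(l-i<d\).
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that, for a fixed failure budget, fault-tolerant spanning in fixed positive characteristic
needs only a nearly linear exponent in the rank. Under ETH, for \(k\ge4\) and growing \(r\), the
optimal exponent is \(\Theta(k^2r\log r)\) when the size of the field is unrestricted. For binary
matroids with safe and vulnerable elements, it is \(\Theta(kr\log r)\). In characteristic zero, the
first upper bound holds for integer entries of moderate length, but polynomial certificates cannot
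give it in general.

Our lower bounds leave open the budgets \(k\le3\) and binary matroids without safe elements. The
main remaining question concerns unrestricted entries in characteristic zero. Can a spanning
circuit of a rational matrix be found in time \(2^{o(r^2)}L_{\mathrm{in}}^{\Oh(1)}\)? By
Theorem~\ref{thm:barrier}, this cannot be achieved just by finding smaller polynomial certificates.

\begin{thebibliography}{99}

\bibitem{amps}
Agrawal, A., Misra, P., Panolan, F., Saurabh, S.: Fast exact algorithms for survivable network
design with uniform requirements. Algorithmica \textbf{84} (2022)

\bibitem{af}
Andrews, R., Forbes, M.A.: Ideals, determinants, and straightening: proving and using lower bounds
for polynomial ideals. In: STOC (2022). arXiv:2112.00792

\bibitem{bcgr}
Bennett, H., Cheraghchi, M., Guruswami, V., Ribeiro, J.: Parameterized inapproximability of the
minimum distance problem over all fields and the shortest vector problem in all \(\ell_p\) norms.
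In: STOC (2023). arXiv:2211.07900

\bibitem{bfgm}
Bentert, M., Fomin, F.V., Golovach, P.A., Morelle, L.: Fault-tolerant matroid bases. In: ESA (2025).
arXiv:2506.22010

\bibitem{borel}
Borel, A.: Linear Algebraic Groups, 2nd edn. Springer (1991)

\bibitem{cm}
Cheng, Q., Murray, E.: On deciding deep holes of Reed--Solomon codes. In: TAMC (2007).
arXiv:cs/0509065

\bibitem{dms}
Dumer, I., Micciancio, D., Sudan, M.: Hardness of approximating the minimum distance of a linear
code. IEEE Trans. Inf. Theory \textbf{49} (2003)

\bibitem{flps}
Fomin, F.V., Lokshtanov, D., Panolan, F., Saurabh, S.: Efficient computation of representative
families with applications in parameterized and exact algorithms. J. ACM \textbf{63} (2016)

\bibitem{fh}
Fulton, W., Harris, J.: Representation Theory: A First Course. Springer (1991)

\bibitem{gr}
Gabizon, A., Raz, R.: Deterministic extractors for affine sources over large fields.
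Combinatorica \textbf{28} (2008)

\bibitem{glynn}
Glynn, D.G.: The modular counterparts of Cayley's hyperdeterminants. Bull. Austral. Math. Soc.
\textbf{57} (1998)

\bibitem{ipz}
Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity?
J. Comput. Syst. Sci. \textbf{63} (2001)

\bibitem{kns}
Kundu, M., Nandi, S., Saurabh, S.: When elements fail: weighted fault-tolerant matroid bases.
arXiv:2611.16333 (2026)

\bibitem{lenstra}
Lenstra, H.: The unit theorem for finite-dimensional algebras. arXiv:1703.07273 (2017)

\bibitem{ln}
Lidl, R., Niederreiter, H.: Finite Fields, 2nd edn. Cambridge University Press (1997)

\bibitem{lmps}
Lokshtanov, D., Misra, P., Panolan, F., Saurabh, S.: Deterministic truncation of linear matroids.
ACM Trans. Algorithms \textbf{14} (2018)

\bibitem{lovasz}
Lov\'asz, L.: Flats in matroids and geometric graphs. In: Combinatorial Surveys. Academic Press
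(1977)

\bibitem{ms}
MacWilliams, F.J., Sloane, N.J.A.: The Theory of Error-Correcting Codes. North-Holland (1977)

\end{thebibliography}

\end{document}
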